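# Identifiability of Over-dispersed Graphical Dynamic Models from a Single Arrow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compartment models in epidemiology and ecology are usually fitted to one time series, the reported flow through one arrow of a directed graph. For differential equations and equi-dispersed Markov chains, such data need not determine the rates or even the number of compartments. We prove that systemic over-dispersion removes this obstruction. Suppose that every arrow carries the Dirichlet noise of Ning and Ionides. In the large-population limit, the law of the reports from any one arrow, on any time interval, determines the number of compartments, the graph, every state-dependent rate function, the noise parameter and the reporting rate. The rates are arbitrary positive analytic functions and the initial law is unknown. The graph is any strongly connected graph, subject to an explicit condition on the symmetries of the model. We deduce results for finite populations observed in discrete time, including consistent reconstruction of the whole model from one time series.

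**Keywords:** Directed graph; structural identifiability; extra-demographic stochasticity; partially observed Markov process; oscillatory integral.

## 1. Introduction

Section 1.1 explains the problem and Section 1.2 lists the results. Section 1.3 applies them to a measles model, Section 1.4 compares them with earlier work, and Section 1.5 outlines the remainder.

### 1.1. Background and motivations

A graphical dynamic model (GDM) distributes a population over the vertices of a directed graph. Individuals move along the arrows at per-capita rates that may depend on the state of the whole graph. The classical Markov chain moves one individual at a time, and often fluctuates too little to explain data. Bretó et al. [3] therefore put gamma white noise on the rates, and Bretó and Ionides [4] developed the notion of infinitesimal over-dispersion. Ning and Ionides [16] extended that notion to whole graphs. They also gave a construction, based on Dirichlet noise, that accommodates general rates with one extra parameter.

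These models are fitted in order to learn about mechanisms that are not observed. In [11, 16], measles case reports are used to estimate the latent period, the infectious period, the shape of the force of infection and the basic reproduction number $R_0$. Such estimates are meaningful only if different mechanisms give different laws to the reports. This property is called structural identifiability [1].

Without over-dispersion it fails even in very small models. Two hidden stages can be exchanged, or a hidden compartment split in two, with no effect on the reports (Section S1). There is an extensive identifiability theory for differential equations with a specified graph and parametrization [14]. For stochastic models, general tools are lacking [5, 6].

Three questions follow. Does the flow through one arrow determine the rates of an over-dispersed GDM? Does it do so when their functional form is unknown? Does it determine the graph itself?

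### 1.2. Our contributions

We answer all three questions affirmatively when every arrow carries Dirichlet noise. There are three contributions.

1. **Identification of the whole model.** In the large-population limit, the law of the reported flow through one arrow determines the model up to the names of its vertices (Theorem 3.1). The result is global and nonparametric. It needs no controlled input, no stationarity, and no bound on the number of hidden vertices.

2. **Finite populations and discrete time.** Two non-isomorphic models have different observation laws at all sufficiently large population sizes, for all sampling intervals outside a discrete set (Theorem 3.2). Within a compact class, one long time series recovers the graph and the rate functions consistently (Theorem 3.3).

3. **A method for reading hidden rates.** High-frequency Fourier coefficients of the observed jump sizes isolate histories in which the population is divided into parcels, one is stored at each vertex, and all are later retrieved. Small jumps during storage leave a logarithmic term for each arrow, with its rate as the coefficient.

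The models compared are assumed to be *regular* (Definition 2.2), which excludes one kind of exact symmetry. We do not know whether this assumption can be removed. The results are qualitative: the proof uses rare events and gives no bound on the population or sample size required.

### 1.3. Application

Consider the measles graph of [16], with the chain $B\to S\to E\to I\to R$ and an arrow to $D$ from each of $S,E,I,R$. Close the population by adding $D\to B$, and let $p_v$ be the fraction at $v$. Take the force of infection
$$r_{SE}(p)=\beta\,(p_I+\iota)^{\alpha},\qquad \beta,\iota,\alpha>0,$$
and constant rates elsewhere. The coefficient $\beta$ takes one value in school terms and another in vacations. Each transition from $I$ to $R$ is reported with unknown probability $\rho$.

An automorphism of the underlying undirected graph that fixes $I$ and $R$ must fix, in turn, $D$, $E$, $S$ and $B$. The model is therefore regular for all rates, by Proposition 2.3.

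Put Dirichlet noise on every arrow and apply Theorem 3.1 to one window in a term and one in a vacation. The law of the reports determines both values of $\beta$, together with $\iota$, $\alpha$, $\rho$ and all other rates. It thus determines $R_0=\bar\beta/r_{IR}$, where $\bar\beta$ is the annual mean of $\beta$. No regular model with an additional latent stage, with waning immunity, or with another force of infection has the same law.

The model fitted in [16] has noise only on the arrows leaving $S$, and has time-varying births. Our theorem does not cover that version. Example S1.1 shows that noise on only some arrows is insufficient in general.

### 1.4. Comparison

The idea that fluctuations reveal parameters invisible in the mean appears in [15, 12]. The closest general framework that we know is that of Browning et al. [5]. They use moment equations to find identifiable parameter combinations in linear stochastic differential equations and in a class of nonlinear two-dimensional ones. Ceccarelli et al. [6] treat particles with hidden internal states.

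| Setting | Structure assumed | Conclusion |
|---|---|---|
| Compartmental differential equations [1, 14] | Graph and parametric rates | Model-dependent criteria |
| Functions of a finite Markov chain [13] | Finite state space | An equivalence class of generators |
| Partially observed diffusions [5] | Linear or near-linear parametric form | Identifiable parameter combinations |
| This paper | Dirichlet noise, analytic rates, regularity | Dimension, graph and all rate functions |

*Table 1. Identifiability results for partially observed systems.*

Inverse problems for random walks observed on part of a graph are studied in [2, 7], under geometric hypotheses on the graph.

Some of our tools come from other subjects. With constant rates, the jumps of [16] have the same form as those of the harmonic process of Frassek, Giardinà and Kurchan [9], who also consider a continuous-mass limit. The backward recursion in Section S2.4 is the averaging dual familiar for such processes [10]. Reading coefficients from a high-frequency symbol is a classical device in inverse problems [17], and our one-dimensional asymptotics are standard [8]. To our knowledge, the storage construction and the resulting theorem are new.

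### 1.5. Organization of the paper

Section 2 defines the models and their isomorphisms. Section 3 states the results, first for infinite and then for finite populations. The supplementary material contains examples in Section S1 and all proofs in Section S2. Table 2 collects the notation.

## 2. Dirichlet GDMs observed on one arrow

We describe the graph in Section 2.1, the dynamics in Section 2.2, and the relevant notions of equivalence in Section 2.3.

### 2.1. Directed graph and rates

Let $G=(V,A)$ be a strongly connected directed graph without self-loops, with $n=|V|\ge2$ vertices. Write $d(v,w)$ for the length of a shortest directed path from $v$ to $w$. Let $\mathcal S_V$ be the simplex of probability vectors on $V$, with corners $\mathbf e_v$.

A *model* $\mathcal M$ consists of such a graph and the following:

- an observed arrow $(a,b)\in A$;
- for each $(v,w)\in A$, a rate $r_{vw}$ that is positive and real-analytic on a neighborhood of $\mathcal S_V$ in its affine hull;
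- an inverse noise parameter $c>0$ and a reporting rate $\rho\in(0,1]$.

Set $r_{vw}=0$ for $(v,w)\notin A$, and let $R_v=\sum_w r_{vw}$ be the exit rate from $v$.

### 2.2. Dynamics on the graph

Define
$$\nu(du)=c\,u^{-1}(1-u)^{c-1}\,du,\qquad 0<u<1,$$
so that $\int u\,\nu(du)=1$. For a population of size $N$, let $\mathbf X^N$ be the Markov chain in which, from state $\mathbf x$, exactly $k\in\{1,\dots,x_v\}$ individuals cross $(v,w)$ at rate
$$r_{vw}(\mathbf x/N)\int\binom{x_v}{k}u^k(1-u)^{x_v-k}\nu(du)
=c\binom{x_v}{k}\frac{\Gamma(k)\Gamma(x_v-k+c)}{\Gamma(x_v+c)}\,r_{vw}(\mathbf x/N).$$
This is the bounded construction of [16], applied at every vertex. Each crossing of $(a,b)$ is reported independently with probability $\rho$. Let $Z^N(t)$ count the reports in $(0,t]$.

The infinite-population process $\mathbf P$ is the pure-jump process on $\mathcal S_V$ with transitions
$$p\longmapsto p+up_v(\mathbf e_w-\mathbf e_v)\quad\text{at rate}\quad r_{vw}(p)\,\nu(du).$$
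Its mean flow through $(v,w)$ is $r_{vw}(p)p_v$, as in the usual differential equation. Let $Y(t)$ be the mass that crosses $(a,b)$ in $(0,t]$, and put $Z=\rho Y$.

**Proposition 2.1.** *The process $(\mathbf P,Y)$ is well defined and strong Markov. For each $T$ there is a constant $C$ such that, for any initial states, the processes can be coupled with*
$$\mathbb E\sup_{t\le T}\Big(\Big|\frac{\mathbf X^N(t)}N-\mathbf P(t)\Big|+\Big|\frac{Z^N(t)}N-Z(t)\Big|\Big)
\le C\Big(\Big|\frac{\mathbf X^N(0)}N-\mathbf P(0)\Big|+N^{-1/2}\Big).$$
*The law of $Z$ on $[0,T]$ depends continuously on the initial law, on $c$ and $\rho$, and on the rates in the uniform norm.*

### 2.3. Isomorphism and regularity

Primes refer to a second model $\mathcal M'$. A bijection $\tau:V\to V'$ identifies the two simplices, and hence functions on them.

**Definition 2.2.** Let $\tau$ be a bijection with $\tau(a)=a'$ and $\tau(b)=b'$.

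- It is an *isomorphism* if it carries every $r_{vw}$ to $r'_{\tau(v)\tau(w)}$, and $c=c'$, $\rho=\rho'$.
- It is a *weak isomorphism* if it carries $r_{ab}$, every sum $r_{vw}+r_{wv}$, and every $R_v$ to the corresponding function of $\mathcal M'$.

A model is *regular* if every weak isomorphism from the model to itself is an isomorphism.

Regular models may have symmetries. What is excluded is a permutation of hidden vertices that preserves all the listed functions but changes the net circulation around some cycle.

**Proposition 2.3.** *Each of the following conditions implies regularity.*

1. *The underlying undirected graph has no nontrivial automorphism fixing $a$ and $b$.*
2. *The exit rates $R_v$, $v\notin\{a,b\}$, take distinct values at the barycenter of $\mathcal S_V$.*
3. *Every directed cycle contains the arrow $(a,b)$.*

By condition 2, the irregular models on a given graph lie in finitely many hyperplanes of the space of rates. Both propositions are proved in Section S2.1.

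## 3. Identification from one arrow

### 3.1. Identification in an infinite population

The following is the main result.

**Theorem 3.1.** *Let $\mathcal M$ and $\mathcal M'$ be regular models with arbitrary initial laws. If $Z$ and $Z'$ have the same law on $[0,T]$ for some $T>0$, then $\mathcal M$ and $\mathcal M'$ are isomorphic.*

The proof occupies Sections S2.2–S2.6. It extracts from the law of $Z$ the function
$$\Psi(p,\zeta,\xi)=c\sum_{(v,w)\in A}r_{vw}(p)\Big[\psi(c)-\log\Big(\mathrm i\,p_v\big(\zeta_v-\zeta_w-\xi\mathbf 1_{\{(v,w)=(a,b)\}}\big)\Big)\Big],\tag{3.1}$$
where $\zeta\in\mathbb R^V$, $\xi\in\mathbb R$, and $\psi$ is the digamma function. Logarithms and powers take their principal values throughout. The real part of $\Psi$ determines the model up to weak isomorphism. Its imaginary part supplies the directions of the arrows.

### 3.2. Identification in finite populations

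**Theorem 3.2.** *Let $\mathcal M$ and $\mathcal M'$ be non-isomorphic regular models, and let $T>0$. There is $N_0$ such that the following hold for every $N\ge N_0$ and every pair of initial laws.*

1. *The processes $Z^N$ and $Z'^N$ have different laws on $[0,T]$.*
2. *The sequences $(Z^N(k\Delta))_{k\ge1}$ and $(Z'^N(k\Delta))_{k\ge1}$ have different laws for all $\Delta>0$, with at most finitely many exceptions in each bounded interval.*

Call a class of models *compact* if it involves finitely many choices of graph and observed arrow and, for each choice, is compact in the metric $\|r-r'\|_\infty+|c-c'|+|\rho-\rho'|$.

**Theorem 3.3.** *Let $\mathcal K$ be a compact class of regular models. There are estimators $\widehat{\mathcal M}$, based on $N$ and one record $(Z^N(k\Delta):k\Delta\le H)$, with the following property. For every true model $\mathcal M\in\mathcal K$ and any initial laws, $\widehat{\mathcal M}\to\mathcal M$ in probability, up to isomorphism, as $N\to\infty$, $H\to\infty$ and $\Delta\to0$.*

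No relation among the three limits is needed. In particular, the graph is recovered exactly with probability tending to one, and the rate functions are recovered uniformly. Both theorems are proved in Section S2.7.

| Symbol | Meaning |
|---|---|
| $(a,b)$, $\rho$ | Observed arrow and reporting rate, Section 2.1 |
| $r_{vw}$, $R_v$ | Per-capita rate and exit rate, Section 2.1 |
| $c$, $\nu$ | Inverse noise parameter and jump measure, Sections 2.1–2.2 |
| $Z^N$, $Z$ | Reported flows, Section 2.2 |
| $\Psi$ | High-frequency symbol, equation (3.1) |
| $L_g$ | Generator weighted by the observed jump, Section S2.2 |
| $D$ | Total distance from $b$ and to $a$, Section S2.4 |
| $q_j$, $\theta_j$, $\sigma(j)$ | Mass, tag and storage vertex of parcel $j$, Section S2.4 |
| $W_\sigma$ | Weight of loading and unloading, Section S2.4 |

*Table 2. Notation.*

## References

[1] Bellman, R. and Åström, K. J. (1970). On structural identifiability. *Math. Biosci.* 7, 329–339.

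[2] Blåsten, E., Isozaki, H., Lassas, M. and Lu, J. (2021). Inverse problems for discrete heat equations and random walks for a class of graphs. arXiv:2107.00494.

[3] Bretó, C., He, D., Ionides, E. L. and King, A. A. (2009). Time series analysis via mechanistic models. *Ann. Appl. Stat.* 3, 319–348.

[4] Bretó, C. and Ionides, E. L. (2011). Compound Markov counting processes and their applications to modeling infinitesimally over-dispersed systems. *Stochastic Process. Appl.* 121, 2571–2591.

[5] Browning, A. P., Chappell, M. J., Rahkooy, H., Loman, T. E. and Baker, R. E. (2025). Exact identifiability analysis for a class of partially observed near-linear stochastic differential equation models. arXiv:2503.19241.

[6] Ceccarelli, A., Browning, A. P. and Baker, R. E. (2026). Structural identifiability of partially-observed stochastic processes: from single-particle trajectories to total particle density data. arXiv:2605.13504.

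[7] Covi, G. and Lassas, M. (2024). An inverse problem for fractional random walks on finite graphs. arXiv:2408.05072.

[8] Erdélyi, A. (1956). *Asymptotic Expansions*. Dover.

[9] Frassek, R., Giardinà, C. and Kurchan, J. (2019). Non-compact quantum spin chains as integrable stochastic particle processes. arXiv:1904.01048.

[10] Giardinà, C., Redig, F. and van Tol, B. (2025). Intertwining and propagation of mixtures for generalized KMP models and harmonic models. *J. Stat. Phys.* 192.

[11] He, D., Ionides, E. L. and King, A. A. (2010). Plug-and-play inference for disease dynamics: measles in large and small populations as a case study. *J. R. Soc. Interface* 7, 271–283.

[12] Komorowski, M., Costa, M. J., Rand, D. A. and Stumpf, M. P. H. (2011). Sensitivity, robustness, and identifiability in stochastic chemical kinetics models. *Proc. Natl. Acad. Sci. USA* 108, 8645–8650.

[13] Larget, B. (1998). A canonical representation for aggregated Markov processes. *J. Appl. Probab.* 35, 313–324.

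[14] Meshkat, N. and Shiu, A. (2025). Structural identifiability of compartmental models: recent progress and future directions. arXiv:2507.04496.

[15] Munsky, B., Trinh, B. and Khammash, M. (2009). Listening to the noise: random fluctuations reveal gene network parameters. *Mol. Syst. Biol.* 5, 318.

[16] Ning, N. and Ionides, E. L. (2021). Systemic infinitesimal over-dispersion on graphical dynamic models. arXiv:2106.10387.

[17] Sylvester, J. and Uhlmann, G. (1988). Inverse boundary value problems at the boundary—continuous dependence. *Comm. Pure Appl. Math.* 41, 197–219.

---

# SUPPLEMENTARY MATERIAL

## S1. Illustration of the assumptions

An *equi-dispersed* arrow $(v,w)$ moves single individuals at total rate $r_{vw}x_v$.

**Example S1.1 (Noise on one arrow is not enough).** Take the cycle $a\to b\to v\to a$, with everyone initially at $a$. Give $(a,b)$ Dirichlet noise and a constant rate. Make the other two arrows equi-dispersed, with constant rates $r_1\ne r_2$. Individuals leaving $a$ return after independent delays, each a sum of independent exponentials with rates $r_1$ and $r_2$. Exchanging $r_1$ and $r_2$ therefore preserves the law of the reports for every $N$.

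**Example S1.2 (Equi-dispersion can hide a compartment).** In the same model, replace $v$ by two parallel vertices. Let their entrance rates sum to $r_{bv}$, and give each the exit rate $r_{va}$. The law of the reports is again unchanged.

With Dirichlet noise on all arrows, the models in both examples are regular by Proposition 2.3(3), and Theorem 3.1 distinguishes them.

**Example S1.3 (An irregular model).** Take $a\rightleftarrows b$ and attach a cycle $b\to v\to w\to b$ with three equal rates, all rates being constant. Exchanging $v$ and $w$ is a weak isomorphism that reverses the cycle. Our theorems make no claim about this model. It becomes regular as soon as $r_{vw}\ne r_{wb}$.

## S2. Proofs

Section S2.1 proves the two propositions. Section S2.2 turns the observed law into finite-dimensional integrals, whose asymptotics are found in Sections S2.3 and S2.4. Sections S2.5 and S2.6 recover the model, and Section S2.7 treats finite populations.

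### S2.1. Proofs of Propositions 2.1 and 2.3

*Proof of Proposition 2.1.* Write $\nu(u)$ for the density of $\nu$. Give each arrow an independent Poisson random measure with Lebesgue intensity on $(0,\infty)\times(0,1)\times(0,\infty)$. Accept a point $(t,u,s)$ of arrow $(v,w)$ if $s\le r_{vw}\nu(u)$, the rate being evaluated just before $t$. An accepted point moves mass $uP_v$ in the limit process, and $B\sim\mathrm{Binomial}(X_v^N,u)$ individuals in the chain.

Put $x=\mathbf X^N/N$. Then $\mathbb E|B/N-ux_v|\le(u/N)^{1/2}$. The rates are bounded and Lipschitz, and $\int u^{1/2}\nu(du)<\infty$. Hence
$$\iint\mathbb E\Big|\mathbf 1_{\{s\le r_{vw}(x)\nu(u)\}}\frac BN-\mathbf 1_{\{s\le r_{vw}(p)\nu(u)\}}up_v\Big|\,ds\,du\le C\big(|x-p|+N^{-1/2}\big).$$
For two limit systems with data $(r,\nu)$ and $(r',\nu')$, the corresponding bound is
$$C\Big(|p-p'|+\|r-r'\|_\infty+\int u\,|\nu(u)-\nu'(u)|\,du\Big).$$

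Apply Gronwall's inequality with the second bound. The processes obtained by discarding points with $u<\varepsilon$ are then Cauchy in the norm $\mathbb E\sup_{t\le T}|\cdot|$, which gives existence. The same estimate gives pathwise uniqueness and continuous dependence, and hence the strong Markov property. The first bound gives the approximation by $\mathbf X^N/N$. Binomial reporting adds an error $O(N^{-1/2})$, by Doob's inequality. ∎

*Proof of Proposition 2.3.* Let $\tau$ be a weak isomorphism of the model to itself. Under condition 1 or 2, it is the identity.

Under condition 3, fix $p$ and put $\delta_{vw}=r_{vw}(p)-r_{\tau(v)\tau(w)}(\tau p)$. This matrix is antisymmetric, has zero row sums, and satisfies $\delta_{ab}=0$. If $\delta_{vw}>0$, then $\delta_{wv}<0$, so $\delta_{wx}>0$ for some $x$. Continuing gives a cycle on which $\delta>0$. It is a directed cycle of $G$ avoiding $(a,b)$, a contradiction. Thus $\delta=0$. ∎

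### S2.2. Quantities determined by the observed law

Let $g:[0,\infty)\to\mathbb C$ be smooth and bounded, with bounded derivatives. For $f\in C^\infty(\mathcal S_V)$ define
$$L_gf(p)=\sum_{(v,w)\in A}r_{vw}(p)\int\Big[g\big(up_v\mathbf 1_{\{(v,w)=(a,b)\}}\big)f\big(p+up_v(\mathbf e_w-\mathbf e_v)\big)-g(0)f(p)\Big]\nu(du).$$
The bracket is $u$ times a smooth function, so $L_gf$ is smooth.

**Lemma S2.1.** *Under the hypothesis of Theorem 3.1, $\rho=\rho'$, and for all $g_1,\dots,g_J$,*
$$L_{g_1}\cdots L_{g_J}1(\mathbf e_b)=L'_{g_1}\cdots L'_{g_J}1(\mathbf e_{b'}).$$

*Proof.* For each $v\ne a$ choose an arrow from $v$ to a vertex nearer to $a$. List these by decreasing $d(v,a)$, and append $(a,b)$. Let $r_{\min}>0$ and $r_{\max}$ bound the rates.

For small $\delta>0$, the following event has positive probability. During $(0,T/2)$, the Poisson measures of these $n$ arrows have points, in the listed order, with $u>1-\delta$ and $s\le r_{\min}\nu(u)$. The $u$-values of all other points in that period with $s\le r_{\max}\nu(u)$ sum to less than $\delta$. On this event $Y$ has a jump of size at least $1-(n+1)\delta$, whatever the initial state. No jump of $Y$ exceeds 1. Thus $\rho$ is the essential supremum of the largest jump of $Z$, and $\rho=\rho'$.

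Let $t_\varepsilon$ be the time of the first jump of $Y$ exceeding $1-\varepsilon$. Then $P_b(t_\varepsilon)>1-\varepsilon$. Condition on $t_\varepsilon<T/2$ and let $\varepsilon\downarrow0$. By Proposition 2.1, the law of $Y(t_\varepsilon+\cdot)-Y(t_\varepsilon)$ converges to that of $Y$ started from $\mathbf e_b$. Hence $Y$ and $Y'$, started from $\mathbf e_b$ and $\mathbf e_{b'}$, have the same law on $[0,T/2]$.

Put $U^g_tf(p)=\mathbb E_p[g(Y(t))f(\mathbf P(t))]$. The number $U^{g_1}_{t_1}\cdots U^{g_J}_{t_J}1(\mathbf e_b)$ is the expectation of a function of successive increments of $Y$. It therefore agrees in the two models when the $t_k$ are small. Dynkin's formula gives
$$t^{-1}\big(U^g_tf-g(0)f\big)\longrightarrow L_gf\qquad(t\downarrow0),$$
boundedly and pointwise. Take these limits in the order $t_J,\dots,t_1$. ∎

Let $\tilde\nu$ be the functional $f\mapsto\int(f(u)-f(0))\nu(du)$ on $C^\infty[0,1]$. Given arrows $(v_k,w_k)$, $1\le k\le J$, and $u\in[0,1]^J$, set
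$$p^0=\mathbf e_b,\qquad z_k=u_kp^{k-1}_{v_k},\qquad p^k=p^{k-1}+z_k(\mathbf e_{w_k}-\mathbf e_{v_k}).$$
Expanding the product of operators gives
$$L_{g_1}\cdots L_{g_J}1(\mathbf e_b)=\sum_{(v_k,w_k)_{k\le J}}\tilde\nu^{\otimes J}\Big[\prod_{k=1}^Jr_{v_kw_k}(p^{k-1})\,g_k\big(z_k\mathbf 1_{\{(v_k,w_k)=(a,b)\}}\big)\Big].\tag{S2.1}$$
Each integrand is smooth on the closed cube.

### S2.3. Oscillatory integrals on the cube

Let $h$ and $\phi$ be smooth on $[0,1]^J$, with $\phi$ real. Call $u$ *critical* if $u_k(1-u_k)\partial_k\phi(u)=0$ for all $k$. An *open face* $F$ is specified by $u_k=0$ for $k\in J_0$, $u_k=1$ for $k\in J_1$, and $0<u_k<1$ otherwise. Let $\nu_F$ be the product of $\nu$ over its free coordinates.

**Lemma S2.2.** *Suppose that the critical points in $\operatorname{supp}h$ are its points in a certain family of open faces, all of the same dimension. Suppose that, on each of these faces, $\phi$ is constant and $\partial_k\phi\ne0$ for $k\in J_0\cup J_1$. Then, as $\lambda\to\infty$,*
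$$\tilde\nu^{\otimes J}[he^{\mathrm i\lambda\phi}]=\sum_Fe^{\mathrm i\lambda\phi(F)}\lambda^{-c|J_1|}\Big\{\int_Fh\prod_{k\in J_1}\frac{\Gamma(c+1)}{(\mathrm i\,\partial_k\phi)^{c}}\prod_{k\in J_0}c\big[\psi(c)-\log(-\mathrm i\lambda\,\partial_k\phi)\big]d\nu_F+o(1)\Big\}.$$
*If $\operatorname{supp}h$ has no critical point, the left side decays faster than every power of $\lambda$.*

*Proof.* Use a partition of unity. Near a noncritical point, some coordinate lies in $(0,1)$ and has $\partial_k\phi\neq0$. Repeated integration by parts in that coordinate gains any power of $\lambda$. The other coordinates cost at most $\lambda^J$, since $\tilde\nu$ is bounded in the $C^1$ norm.

The critical set is closed and the faces have equal dimension, so they meet $\operatorname{supp}h$ in disjoint compact sets. Near a point of one face, we integrate out the coordinates in $J_0\cup J_1$ one at a time.

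For $f\in C_c^\infty[0,\infty)$ and $\epsilon=\pm1$, with $\gamma$ denoting Euler's constant,
$$\int_0^\infty y^{c-1}f(y)e^{-\mathrm i\epsilon\lambda y}dy=\Gamma(c)(\mathrm i\epsilon\lambda)^{-c}\big(f(0)+O(\lambda^{-1})\big),$$
$$\lim_{\delta\downarrow0}\Big[\int_\delta^\infty y^{-1}f(y)e^{-\mathrm i\epsilon\lambda y}dy+f(0)\log\delta\Big]=-f(0)\big(\log(\mathrm i\epsilon\lambda)+\gamma\big)+O(\lambda^{-1}).$$
The first is the endpoint formula in [8]. The second follows from the expansion of the exponential integral and one integration by parts applied to $(f(y)-f(0))/y$. For fixed support, both errors are linear in $f$ and bounded by finitely many of its derivatives. They therefore hold uniformly with all derivatives in smooth parameters.

For a boundary coordinate $u_k$, substitute for $y$ the absolute difference between $\phi$ and its value at the relevant endpoint. This change of variable is smooth in all coordinates because $\partial_k\phi\ne0$. At $u_k=1$, the first formula gives the factor $\Gamma(c+1)(\mathrm i\lambda\partial_k\phi)^{-c}$. At $u_k=0$, the second formula and
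$$\nu([\delta,1))=-c\big(\log\delta+\psi(c)+\gamma\big)+o(1)$$
give the factor $c[\psi(c)-\log(-\mathrm i\lambda\partial_k\phi)]$.

Each integration leaves an integral of the same type in the remaining coordinates. The accumulated error inside the braces is $O(\lambda^{-1}\log^J\lambda)$. ∎

### S2.4. Storing one parcel at each vertex

Fix a model $\mathcal M$, and put
$$D^+=\sum_vd(b,v),\qquad D^-=\sum_vd(v,a),\qquad D=D^++D^-.$$
Let $\theta_1,\dots,\theta_n,\xi$ be real numbers, linearly independent over $\mathbb Q$. We build a word $g_1,\dots,g_J$ from three kinds of letter:

- a *free* letter is $g=1$, with frequency 0;
- a *probe* is $g(z)=e^{\mathrm i\lambda\xi z}$, with frequency $\xi$;
- a *report* with frequency $\omega$ is $g(z)=\chi(z)e^{\mathrm i\lambda\omega z}$, where $\chi\in C_c^\infty(0,\infty)$ is a cutoff.

The word consists of a loading part, then $m\ge0$ probes, then an unloading part.

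**Loading.** List $V$ as $\ell_1,\dots,\ell_n$ as follows. First come the vertices $v\ne a$ for which every shortest path from $b$ to $v$ passes through $a$. Next comes $a=\ell_\kappa$, and then the remaining vertices. Within each of the two groups, $d(b,\cdot)$ is nonincreasing. For $j\ge2$ and a probability vector $q$, define
$$(\pi(j),\,y_j(q))=\begin{cases}(j-1,\ \sum_{i\ge j}q_i),&j\le\kappa,\\(\kappa,\ q_j),&j>\kappa.\end{cases}$$
Loading has $n$ blocks. Block $j$ is a report with frequency $\theta_{\pi(j)}-\theta_j$ and cutoff $\chi_j$, followed by $d(b,\ell_j)$ free letters. The report is omitted for $j=1$.

Let $\mathcal Q$ be the open convex set of positive probability vectors with $q_\kappa>1/2$ and with the other coordinates strictly increasing. The $y_j$ are affine coordinates on $\mathcal Q$. Choose the cutoffs so that
$$\chi(q):=\prod_{j=2}^n\chi_j(y_j(q))$$
is supported in $\mathcal Q$. They can be chosen to concentrate $\chi$ near any given point of $\mathcal Q$.

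**Unloading.** List $V$ again as $\bar\ell_1,\dots,\bar\ell_n$. First come the vertices having a shortest path to $a$ that avoids $b$. Next comes $b=\bar\ell_{\bar\kappa}$, and then the remaining vertices. Within each group, $d(\cdot,a)$ is nondecreasing. Put $\bar\theta_j=\theta_i$ when $\bar\ell_j=\ell_i$, and $\bar\theta_{n+1}=0$. Let $\bar\pi(j)=\bar\kappa$ for $j<\bar\kappa$, and $\bar\pi(j)=j+1$ otherwise.

Unloading also has $n$ blocks. Block $j$ consists of $d(\bar\ell_j,a)$ free letters, followed by a report with frequency $\bar\theta_j-\bar\theta_{\bar\pi(j)}$. Its cutoff equals 1 on $[\min_iq_i,1]$ for every $q\in\operatorname{supp}\chi$.

We evaluate this word in a model $\mathcal M'$, which may be $\mathcal M$ itself, and write
$$I'_m(\lambda)=L'_{g_1}\cdots L'_{g_J}1(\mathbf e_{b'}).$$
For a bijection $\sigma:\{1,\dots,n\}\to V'$, let $\Psi'_\sigma(q,\theta,\xi)$ be the function (3.1) of $\mathcal M'$ at $p_{\sigma(j)}=q_j$ and $\zeta_{\sigma(j)}=\theta_j$.

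**Lemma S2.3.** *If $n'<n$, or if $n'=n$ and $D'>D$, then $I'_m(\lambda)$ decays faster than every power. If $n'=n$ and $D'=D$, then*
$$I'_m(\lambda)=e^{\mathrm i\lambda\theta_1}\lambda^{-c'(D+n)}\Big\{\int\chi(q)\sum_\sigma W'_\sigma(q,\theta)\,\Psi'_\sigma(q,\lambda\theta,\lambda\xi)^m\,dq+o(1)\Big\}.$$
*The weights $W'_\sigma$, given in (S2.3) below, do not depend on $m$, $\xi$ or the cutoffs.*

*Proof.* In this proof, $a$, $b$ and $d$ refer to $\mathcal M'$. Fix a sequence of arrows in (S2.1). Its term vanishes unless all reports use $(a,b)$. The integrand is $he^{\mathrm i\lambda\phi}$, where $h$ is the product of the rates and cutoffs, and $\phi=\sum_k\omega_kz_k$. Here $\omega_k$ is the frequency of letter $k$ if its arrow is $(a,b)$, and is 0 otherwise.

*Step 1: tags.* Put $\zeta^J=0$. Let $\zeta^{k-1}$ agree with $\zeta^k$ except that
$$\zeta^{k-1}_{v_k}=(1-u_k)\zeta^k_{v_k}+u_k(\zeta^k_{w_k}+\omega_k).$$
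Backward induction gives $\sum_{l>k}\omega_lz_l=\langle\zeta^k,p^k\rangle$. Since $\zeta^k$ depends only on later coordinates,
$$\phi=\zeta^0_b,\qquad\partial_k\phi=p^{k-1}_{v_k}\big(\omega_k+\zeta^k_{w_k}-\zeta^k_{v_k}\big).\tag{S2.2}$$
When $p^k_v>0$, call $\zeta^k_v$ the *tag* of the mass at $v$ after step $k$. At a critical point, (S2.2) gives three rules:

- mass that stays in place keeps its tag;
- mass moved at step $k$ has its tag decreased by $\omega_k$;
- masses with different tags never share a vertex.

*Step 2: the tags are forced.* Take a critical point in $\operatorname{supp}h$. The loading reports have sizes $y_j(q)$ for some $q\in\mathcal Q$. Write the initial tag as $\theta_1+\eta$.

We claim that loading report $j$ turns tag $\theta_{\pi(j)}+\eta$ into $\theta_j+\eta$. By induction, the other tags present just before it are $\theta_i+\eta$ with $i<j$ and $i\ne\pi(j)$, and their total masses are $q_i$. These are too small to supply the report. Indeed, $q_i<1/2<y_j$ if $j\le\kappa$, and $q_i<q_j=y_j$ if $j>\kappa$. This proves the claim.

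After loading there are thus $n$ distinct tags, with masses $q_1,\dots,q_n$. This is impossible if $n'<n$. If $n'=n$, tag $\theta_j+\eta$ occupies exactly one vertex $\sigma(j)$, and $\sigma$ is a bijection. Every vertex is occupied, and no two tags differ by $0$ or $\xi$. Hence $u_k=0$ at every probe.

Before the last report, all tags are congruent modulo the group $\Lambda$ generated by the differences $\theta_i-\theta_j$. Afterwards all tags are 0. The positive mass moved by that report therefore had tag $\bar\theta_n$, and any unmoved mass had tag 0. Since $\bar\theta_n\notin\Lambda$, there is no unmoved mass.

The first $n-1$ unloading reports must therefore reduce $n$ tags to one. Each must turn the entire mass of one tag into another tag already present. The differences $\theta_i-\theta_j$, $i\ne j$, are distinct, so unloading report $j<n$ turns $\bar\theta_j+\eta$ into $\bar\theta_{\bar\pi(j)}+\eta$. The surviving tag is $\bar\theta_n+\eta$, whence $\eta=0$.

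*Step 3: no step is spare.* In loading, tag $\theta_j$ first appears at $b$ and reaches $\sigma(j)$ by free steps. A step moves at most one tag, and there are $D^+$ free steps. Hence $D'^+\le D^+$. In unloading, each tag must travel from its storage vertex to $a$, so $D'^-\le D^-$. If $D'>D$, there is no critical point in $\operatorname{supp}h$. Lemma S2.2 now gives the first assertion.

Suppose $D'=D$. Both inequalities are then equalities, and every free step moves positive mass. In loading, the free steps moving tag $\theta_j$ are precisely the successive arrows of one shortest path from $b$ to $\sigma(j)$. In unloading, they are those of one shortest path from $\sigma(j)$ to $a$.

Call a step *complete* if $u_k=1$, and *partial* if $0<u_k<1$. A *history* specifies, for each loading and unloading step, an arrow and one of these two types. We require that every step moves positive mass and that the tags obey the three rules and evolve as in Step 2. These conditions are combinatorial: they do not depend on the values of $q$, $\theta$, $\xi$ or $m$.

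A history and a choice of probe arrows define an open face, with the probe coordinates set to 0. Every critical point in $\operatorname{supp}h$ lies on such a face. Conversely, backward induction on such a face shows that $\zeta^k$ equals the prescribed tag at each occupied vertex. By (S2.2), the whole face is critical and $\phi=\theta_1$ on it.

*Step 4: structure of the faces.* In loading, tag $\theta_j$ arrives only once at each vertex $v$ of its path. If $v\ne\sigma(j)$, the last step taking it out of $v$ is complete, and any earlier ones are partial. If $v=\sigma(j)$, all such steps are partial. Loading therefore has $D^+$ complete steps and $n-1$ partial steps.

Masses never merge during loading. The partial steps successively split the unit mass into $n$ pieces, and their coordinates are ratios of sums of the $q_j$. Thus $q$ parametrizes the face diffeomorphically by the open simplex.

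In unloading, each tag leaves any given vertex at most once and must eventually disappear. All $D^-+n$ steps are therefore complete, and a tag does not return to a vertex that it has left. In total there are $D+n$ complete steps.

After a complete step out of $v$, no step leaves $v$ until it is occupied again. So $\zeta^k_v$ is the tag of the next mass to enter $v$, or 0 if there is none. Denote this value by $\theta^{\rm next}_k$, and the departing tag by $\theta^{\rm out}_k$. A vertex emptied in loading is refilled during loading, and within either part a tag never returns to a vertex. Hence the two values differ, and
$$\partial_k\phi=z_k\big(\theta_k^{\rm out}-\theta_k^{\rm next}\big)\ne0.$$
At a probe along $(v,w)$,
$$-\partial_k\phi=p_v\big(\zeta_v-\zeta_w-\xi\mathbf 1_{\{(v,w)=(a,b)\}}\big)\ne0,$$
where $p$ and $\zeta$ are the stored masses and tags.

*Step 5: summation.* Lemma S2.2 applies. Summing over the arrow at each probe gives one factor $\Psi'_\sigma(q,\lambda\theta,\lambda\xi)$. The remaining factors give
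$$W'_\sigma(q,\theta)=\sum_{\mathfrak h}w_{\mathfrak h}(q)\prod_{k\ \rm complete}\big(\mathrm i(\theta^{\rm out}_k-\theta^{\rm next}_k)\big)^{-c'},\tag{S2.3}$$
summed over histories $\mathfrak h$ with storage assignment $\sigma$. Here $w_{\mathfrak h}$ is the product of the rates, the factors $\Gamma(c'+1)z_k^{-c'}$ for complete steps, and the density of $\nu'_F$ in the coordinates $q$. It is positive and continuous on $\mathcal Q$. ∎

### S2.5. Non-cancellation and rigidity

Let $\Omega$ be the set of $(\theta,\xi)\in\mathbb R^{n+1}$ for which the $\theta_j$ are distinct and nonzero and $\xi\ne\theta_i-\theta_j$ for $i\ne j$. Call its connected components *chambers*. The weights are continuous, and the symbols real-analytic, on $\mathcal Q\times\Omega$. In the model $\mathcal M$ used to build the word, put $\sigma_0(j)=\ell_j$.

**Lemma S2.4.** *The weight $W_{\sigma_0}$ is nonzero on a dense open subset of $\mathcal Q\times\Omega$.*

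*Proof.* We first exhibit a history. Loading proceeds as follows.

- For $j<\kappa$, send the mass at $b$ along a shortest path to $\ell_j$, leaving part of it at $a$. The next report takes all of that part to $b$.
- For $j=\kappa$, send the mass at $b$ to $a$.
- For $j>\kappa$, report part of the mass at $a$, and send it to $\ell_j$ along a shortest path avoiding $a$.

Every vertex preceding $\ell_j$ on the chosen path comes later in the loading list, so different tags never meet.

In unloading block $j$, send the mass at $\bar\ell_j$ to $a$ along a shortest path, avoiding $b$ if $j<\bar\kappa$, and report all of it. The other vertices of the path come earlier in the unloading list. They are empty, except that for $j>\bar\kappa$ the vertex $b$ holds mass with the same tag $\bar\theta_j$, which is carried along. This is a history.

Given $\sigma_0$, the loading and unloading halves of a history can be chosen independently. Thus $W_{\sigma_0}=W^+W^-$, where each factor is a nonempty sum of the form (S2.3).

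In any loading history for $\sigma_0$, the tags $\theta_j,\dots,\theta_n$ can use only blocks $j,\dots,n$, and they need all the free steps in those blocks. Hence the free steps of block $j$ move only $\theta_j$. When $\theta_j$ leaves a vertex completely, the next tag to enter therefore has a larger index. So every factor in $W^+$ is $(\mathrm i(\theta_j-\theta_l))^{-c}$ with $j<l$.

For fixed $q$, it follows that $W^+$ is holomorphic on the connected tube
$$\operatorname{Im}\theta_1<\dots<\operatorname{Im}\theta_n.$$
At $\theta_j=\mathrm ij$ all its terms are positive, so it is not identically zero. It also extends holomorphically to a neighborhood of each real point with distinct coordinates. By the identity theorem, it cannot vanish on a real open set.

In unloading, the tags $\bar\theta_1,\dots,\bar\theta_j$ must disappear by the end of block $j$, and need all the free steps up to that time. So every factor in $W^-$ is $(\mathrm i(\bar\theta_j-\bar\theta_l))^{-c}$ with $j<l\le n+1$. The same argument applies on the tube $\operatorname{Im}\bar\theta_1<\dots<\operatorname{Im}\bar\theta_n<0$. ∎

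**Lemma S2.5.** *Suppose $n=n'$ and $c=c'$. If $\Psi_\sigma=\Psi'_{\sigma'}$ on $\mathcal Q\times\mathcal C$ for one chamber $\mathcal C$, then $\sigma'\sigma^{-1}$ is a weak isomorphism. If the equality holds on every chamber, this bijection preserves all rates.*

*Proof.* Identify both vertex sets with $\{1,\dots,n\}$. The functions
$$1,\qquad\log|\theta_i-\theta_j|\ \ (i<j),\qquad\log|\theta_i-\theta_j-\xi|\ \ (i\ne j)$$
are linearly independent on any open set, because the gradients of the logarithms are rational functions with poles on distinct hyperplanes. Compare their coefficients in the real parts of the symbols. The observed arrows coincide, their rates agree, and all sums $r_{vw}+r_{wv}$ agree. The constant terms then give
$$\sum_v\big(R_v(p)-R'_v(p)\big)\log p_v=0.$$
These identities extend by analyticity from $\mathcal Q$ to the open simplex.

Put $f=R_v-R_v'$. Near a relative interior point of the facet $p_v=0$, the last identity shows that $f\log p_v$ extends analytically across the facet. If $f\not\equiv0$, write $f=p_v^kf_0$ with $f_0$ not identically zero on the facet. The $k$th transversal derivative of $f\log p_v$ is then unbounded, a contradiction. Hence $R_v=R'_v$, which proves the first assertion.

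The matrix $\delta=r-r'$ is now antisymmetric, with $\delta_{ab}=0$. Equality of imaginary parts gives
$$\sum_{v\ne w}\delta_{vw}\operatorname{sign}(\theta_v-\theta_w)=0.$$
If this holds for all orderings, compare two that differ only by exchanging adjacent values $\theta_v$ and $\theta_w$. This gives $\delta_{vw}=0$ on $\mathcal Q$, and hence everywhere. ∎

### S2.6. Proof of Theorem 3.1

Exchange the models if necessary so that $(-n,D,c)\le(-n',D',c')$ in lexicographic order. Build the words from $\mathcal M$. By Lemma S2.1, $\rho=\rho'$ and $I_m(\lambda)=I'_m(\lambda)$.

Multiply this equality by $e^{-\mathrm i\lambda\theta_1}\lambda^{c(D+n)}$ and apply Lemma S2.3. If $(n,D,c)\ne(n',D',c')$, the primed side tends to zero. In that case, interpret all primed sums below as empty.

Each $\Psi_\sigma(q,\lambda\theta,\lambda\xi)$ is affine in $\log\lambda$, so the leading terms are polynomials in $\log\lambda$. Two polynomials whose difference tends to zero at infinity coincide. Evaluate them at $\log\lambda=0$, and let $\chi$ concentrate at a point. We obtain
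$$\sum_\sigma W_\sigma\Psi_\sigma^m=\sum_{\sigma'}W'_{\sigma'}(\Psi'_{\sigma'})^m,\qquad m=0,1,2,\dots,\tag{S2.4}$$
for all $q\in\mathcal Q$ and all rationally independent $(\theta,\xi)$.

Fix a chamber $\mathcal C$. Let $\Sigma$ be the set of $\sigma$ with $\Psi_\sigma\equiv\Psi_{\sigma_0}$ on $\mathcal Q\times\mathcal C$. For $\sigma\in\Sigma$, Lemma S2.5 and regularity show that $\sigma\sigma_0^{-1}$ is an automorphism of $\mathcal M$. It maps histories to histories and preserves their weights. Therefore
$$\sum_{\sigma\in\Sigma}W_\sigma=|\Sigma|\,W_{\sigma_0}.$$

We claim that some $\Psi'_{\sigma'}$ in (S2.4) equals $\Psi_{\sigma_0}$ throughout $\mathcal Q\times\mathcal C$. Suppose not. By analyticity and Lemma S2.4, there is a dense open set on which $W_{\sigma_0}\ne0$ and $\Psi_{\sigma_0}$ differs from every primed symbol and every $\Psi_\sigma$ with $\sigma\notin\Sigma$. Choose a point of this set with rationally independent $(\theta,\xi)$. Take a polynomial equal to 1 at the value of $\Psi_{\sigma_0}$ and to 0 at all those other values. Combining the identities (S2.4) with its coefficients gives $|\Sigma|W_{\sigma_0}=0$, a contradiction.

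In particular the primed sum is not empty, so $n=n'$ and $c=c'$. For each chamber we have a bijection $\sigma'_{\mathcal C}$ with $\Psi'_{\sigma'_{\mathcal C}}=\Psi_{\sigma_0}$ there. By Lemma S2.5, any two of these bijections differ by a weak isomorphism of $\mathcal M'$ to itself. Since $\mathcal M'$ is regular, they all define the same symbol. Any one of them therefore works on every chamber, and the second assertion of Lemma S2.5 completes the proof. ∎

### S2.7. Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* (1) Suppose that the laws agree along a sequence $N\to\infty$, for some initial laws. The simplices are compact, so the rescaled initial laws converge along a subsequence. By Proposition 2.1, the limiting reported flows have the same law on $[0,T]$. This contradicts Theorem 3.1.

(2) Fix $N\ge N_0$ and the initial laws. For initial law $\mu$, the generating function of the reported counts in $l$ successive sampling intervals is
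$$\mu\,e^{\Delta Q(s_1)}\cdots e^{\Delta Q(s_l)}\mathbf 1.$$
Here $Q(s)$ is the finite generator matrix with each off-diagonal entry for a $k$-fold crossing of $(a,b)$ multiplied by $(1-\rho+\rho s)^k$. This expression is entire in $\Delta$. If the sampled laws agreed for infinitely many $\Delta$ in a bounded interval, they would agree for every $\Delta$. By right-continuity, the continuous-time laws would then agree, contradicting (1). ∎

*Proof of Theorem 3.3.* We may take $H$ to be an integer. Choose a sequence $f_j$ of functions that determines laws of right-continuous paths on $[0,1]$, each bounded by 1 and a Lipschitz function of finitely many path values. For a model $\mathcal M$ with initial law $\mu$, put $\Phi_j(\mathcal M,\mu)=\mathbb Ef_j(Z)$, and use the norm $\|\Phi\|=\sum_j2^{-j}|\Phi_j|$. By Proposition 2.1, $\Phi$ is continuous on the compact set of pairs $(\mathcal M,\mu)$ with $\mathcal M\in\mathcal K$.

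Let $\widehat\Phi_j$ be the average of $f_j$ over the paths
$$t\longmapsto\big(Z^N(k+t)-Z^N(k)\big)/N,\qquad k=0,\dots,H-1,$$
with times rounded down to the sampling grid. Rounding changes this average by $O(\Delta)$ in $L^1$. Without rounding, the $k$th term has conditional mean
$$\Phi_j\big(\mathcal M,\delta_{\mathbf X^N(k)/N}\big)+O(N^{-1/2})$$
given the past at time $k$. The centered terms are bounded martingale differences. Thus $\|\widehat\Phi-\Phi(\mathcal M,\mu_H)\|\to0$ in probability, where $\mu_H$ is the empirical law of the states $\mathbf X^N(k)/N$.

Let $(\widehat{\mathcal M},\widehat\mu)$ be the first member of a fixed countable dense set of pairs that minimizes $\|\widehat\Phi-\Phi(\cdot)\|$ to within $1/H$. Then
$$\|\Phi(\widehat{\mathcal M},\widehat\mu)-\Phi(\mathcal M,\mu_H)\|\longrightarrow0\quad\text{in probability}.$$
Take any open neighborhood of the set of models in $\mathcal K$ isomorphic to $\mathcal M$. By compactness and Theorem 3.1, $\|\Phi(\mathcal M',\mu')-\Phi(\mathcal M,\mu)\|$ has a positive lower bound over all $\mathcal M'$ outside that neighborhood and all $\mu,\mu'$. Hence $\widehat{\mathcal M}$ lies in the neighborhood with probability tending to one. ∎
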